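\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\PP}{\mathbf P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\TT}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Cover times in two dimensions via Tanaka's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\CC_\eps$ be the time by which Brownian motion on the unit
two-dimensional torus has come within distance $\eps$ of every point.
Dembo, Peres, Rosen and Zeitouni proved that
$\CC_\eps/(\log\eps)^2\to2/\pi$ almost surely. We give a short proof,
based on Tanaka's formula and optional stopping, that uses neither
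excursion counts nor Gaussian fields. The same argument applies on every
compact surface. It also yields their theorems on covering the lattice
torus and a large disc in $\Z^2$, without strong approximation.
\end{abstract}

\maketitle

\section{Introduction}
In this paper we derive the four cover time theorems of Dembo, Peres,
Rosen and Zeitouni \cite{DPRZ} from one martingale computation.

\subsection{The lattice torus}
Let $\TT_n$ be the number of steps after which simple random walk has
visited all of $\Z_n^2=\Z^2/n\Z^2$. Wilf \cite{Wilf} asked how large
$\TT_n$ is. Aldous \cite{Aldous} predicted that the easy upper bound is
sharp, and Lawler \cite{Lawler} came within a factor of two. The
prediction was confirmed in \cite{DPRZ}.

\begin{theorem}\label{thm-lattice}
As $n\to\infty$, $\ \TT_n/(n\log n)^2\to4/\pi$ in probability.
\end{theorem}

The original proof transfers the Brownian result below to the lattice by
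strong approximation. A second proof combines the comparison of cover
times with the Gaussian free field, due to Ding \cite{Ding} and Zhai
\cite{Zhai}, with the asymptotics of the maximum of that field
\cite{BDG}. Much longer arguments give finer information: Abe \cite{Abe}
found the second order term, and a recent preprint of Zhou \cite{Zhou}
presents a limit law.

\subsection{Brownian motion on compact surfaces}
Let $X$ be Brownian motion, with generator $\frac12\Delta$ and an
arbitrary starting point, on a surface $\Sigma$ with distance $d$. Its
$\eps$-cover time is
\[
\CC_\eps=\sup_{x\in\Sigma}\,\inf\{t\ge0: d(x,X_t)<\eps\}.
\]
The central result of \cite{DPRZ} concerns the flat torus.

\begin{theorem}\label{thm-torus}
If $\Sigma=\mathbb R^2/\Z^2$, then
$\displaystyle\lim_{\eps\to0}\frac{\CC_\eps}{(\log\eps)^2}=\frac2\pi$ a.s.
\end{theorem}

For the sphere, Matthews \cite{Matthews} had bounds that differ by a
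factor of four. The next theorem, also from \cite{DPRZ}, closed that gap.
It contains Theorem~\ref{thm-torus}, and we prove it directly, since
curvature costs us nothing.

\begin{theorem}\label{thm-surface}
If $\Sigma$ is a smooth, compact, connected Riemannian surface without
boundary, of area $|\Sigma|$, then
\[
\lim_{\eps\to0}\frac{\CC_\eps}{(\log\eps)^2}=\frac2\pi|\Sigma|
\qquad\text{a.s.}
\]
\end{theorem}

On the flat torus, Belius and Kistler \cite{BK} identified the next term,
and Dembo, Rosen and Zeitouni \cite{DRZ} recently obtained a limit law.
The simplest earlier proof of Theorem~\ref{thm-torus} that we know, and
the work closest to ours, is that of Schmidt \cite{Schmidt}.

\subsection{A large disc in $\Z^2$}
Let $T_n$ be the time at which simple random walk on $\Z^2$, started at
the origin, has visited every site $x$ with $|x|<n$. Kesten and
R\'ev\'esz conjectured a limit law for $\log T_n$. Lawler \cite{Lawler}
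proved one of the two inequalities, and \cite{DPRZ} supplied the other.

\begin{theorem}\label{thm-disc}
For each $t>0$,
$\ \lim_{n\to\infty}\PP(\log T_n\le t(\log n)^2)=e^{-4/t}$.
\end{theorem}

\subsection{An overview of the method}
The difficulty in all four theorems is the lower bound. In \cite{DPRZ} it
is proved by a second moment argument for points with prescribed numbers
of excursions across concentric annuli. Schmidt, following Kistler
\cite{Kistler}, showed that finitely many annuli suffice. His proof still
has three parts. Time is converted into excursion counts, uniformly in
the center, through Kac's moment formula and a concentration estimate.
The probability of the prescribed counts is bounded from both sides by
Cram\'er's theorem and an expansion of the rate function. Finally, counts
around different centers are decoupled.

We do not estimate from below the probability of any rare event. Instead
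we attach to each point $x$ a martingale that starts at $1$ and has
dropped to $0$ by the time the path reaches the $\eps$-disc around $x$.
It is a product of martingales, one for each annulus, and a factor moves
only while the path is in its annulus. If consecutive radii have ratio
$\la$, we stop before any factor exceeds $\la^2$, the ratio of
consecutive areas. One explicit supermartingale shows that this stopping
costs little. For two centers, we bound a few factors by $\la^2$. The
others never move at the same time, so their product has mean exactly
$1$. The only analytic input is a Green function that equals the
logarithm of the distance up to a bounded error. Rotational symmetry is
not used, which is why surfaces and lattices need no new estimates of
moments.

Several ingredients are borrowed. The Green function and the multiscale
truncated second moment are used for this problem in \cite{DPRZ}. From
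\cite{Kistler,Schmidt} we take the use of finitely many scales (see also
\cite{BDG}), the omission of the largest ones, and the choice of scales
to discard for a pair of points. Truncating mean-one exponential weights
is standard for multiplicative chaos; see Berestycki \cite{Ber}, and Jego
\cite{Jego} for weights built from local times of circles. Martingales
such as those in Lemma~\ref{lem-mart} are classical \cite{AY}. What we
believe to be new is the use of these martingales, factored over scales,
in place of excursion counts.

Section~\ref{sec-upper} contains the upper bound. Section~\ref{sec-lower}
reduces the lower bound to two moment estimates, proved in
Sections~\ref{sec-first} and~\ref{sec-second}. These four sections are
the whole proof of Theorems~\ref{thm-torus} and~\ref{thm-surface}.
Theorems~\ref{thm-lattice} and~\ref{thm-disc} are derived in
Sections~\ref{sec-lattice} and~\ref{sec-disc}, and the last section
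contains some remarks.

\section{Hitting times and the upper bound}\label{sec-upper}

We first isolate the property of Brownian motion that we need. Let $X$ be
a right-continuous adapted process in a metric space $(E,d)$, let
$F\subset E$ be finite and nonempty, and let $0<\eps<1$. Put
\[
\ell=\log(1/\eps),\qquad
\tau_x=\inf\{t\ge0:d(x,X_t)<\eps\},\qquad
\tau_F=\max_{x\in F}\tau_x .
\]
We assume that the $\tau_x$ are a.s.\ finite stopping times; in our
examples finiteness follows from recurrence. A \emph{clock} is a
continuous, adapted, nondecreasing process $A$ with $A_0=0$. Our
hypothesis involves a clock $A$ and a constant $\kappa\ge1$.

\medskip\noindent
{\bf (H)} \emph{The diameter of $E$ is at most $\kappa$. For each $x\in F$
there is a continuous adapted process $U^x$ such that $U^x+A$, stopped at
$\tau_x$, is a local martingale, and}
\[
\big|U^x_t-\log^+(d(x,X_t)/\eps)\big|\le\kappa
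\qquad\text{\emph{for} }0\le t\le\tau_x .
\]

\begin{lemma}\label{lem-green}
Let $\rho$ be a smooth probability density on $\Sigma$. Brownian motion
on $\Sigma$ satisfies {\rm(H)} with $A_t=\pi\int_0^t\rho(X_s)\,ds$ and
with $\kappa$ depending only on $\Sigma$ and $\rho$.
\end{lemma}

\begin{proof}
We use two textbook facts \cite[Chapter 4]{Aubin}. First, there is a
Green function $\Gamma(x,z)$, smooth in $z\ne x$, such that
$\Delta_z\Gamma(x,z)=-2\pi/|\Sigma|$ for $z\ne x$ and
$\Gamma(x,z)-\log d(x,z)$ is uniformly bounded. Second, every smooth
function with integral zero is the Laplacian of a smooth function. Choose
$v$ with $\Delta v=2\pi(|\Sigma|^{-1}-\rho)$. Then
$\frac12\Delta(\Gamma(x,\cdot)+v)=-\pi\rho$ away from $x$, so by It\^o's
formula
\[
U^x_t=\Gamma(x,X_t)+v(X_t)+\ell
\]
has the required properties. (If $d(x,X_0)<\eps$, then $\tau_x=0$ and we
take $U^x=0$.)
\end{proof}

\begin{proposition}\label{prop-upper}
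Assume {\rm(H)} and $|F|\le\kappa\eps^{-2}$. For $\delta>0$ and
$\eps<\eps_0(\kappa,\delta)$,
\[
\PP\big(A_{\tau_F}\ge(2+\delta)\ell^2\big)\le\eps^{\delta/2}.
\]
\end{proposition}

\begin{proof}
Let $b=\ell+3\kappa+1$. Up to time $\tau_x$, the process $V=U^x+\kappa+1$
takes values in $[1,b]$, and
\[
d(Ve^{A/b})=e^{A/b}\,d(U^x+A)-e^{A/b}(1-V/b)\,dA .
\]
So $Ve^{A/b}$, stopped at $\tau_x$, is a positive supermartingale, and
$\E\exp(A_{\tau_x}/b)\le b$. By Markov's inequality and a union bound,
the probability in question is at most
$\kappa b\exp(2\ell-(2+\delta)\ell^2/b)=\eps^{\delta+o(1)}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm-surface}]
Take $\rho=1/|\Sigma|$, so that $A_t=\pi t/|\Sigma|$, and let $F$ be a
maximal $\eps$-separated subset of $\Sigma$. Discs of radius
$r\le\operatorname{diam}\Sigma$ have area comparable to $r^2$, so
$|F|=O(\eps^{-2})$. Also $\CC_{2\eps}\le\tau_F$. By
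Proposition~\ref{prop-upper} and the Borel--Cantelli lemma, a.s.\
$\CC_{2e^{-i}}\le(2+\delta)|\Sigma|i^2/\pi$ for all large integers $i$.
Since $\CC_\eps$ is monotone in $\eps$ and $\delta$ is arbitrary,
$\limsup\CC_\eps/(\log\eps)^2\le2|\Sigma|/\pi$ a.s.
\end{proof}

\section{The lower bound}\label{sec-lower}

For the lower bound we want $F$ to be spread out, and the clock to stand
still near $F$.

\begin{proposition}\label{prop-lower}
Assume {\rm(H)}, and also that
\begin{enumerate}
\item[(a)] $\#\{y\in F:d(x,y)\le r\}\le\kappa r^2|F|$ for all $x\in F$
and $r\ge\eps$;
\item[(b)] $d(X_0,F)\ge1/\kappa$, and $dA$ is carried by
$\{t:d(X_t,F)\ge1/\kappa\}$.
\end{enumerate}
For each $\delta>0$ there is $c=c(\delta)>0$ such that, for
$\eps<\eps_0(\kappa,\delta)$,
\[
\PP\big(A_{\tau_F}<(2-\delta)\ell^2\big)\le\eps^{c}.
\]
\end{proposition}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm-surface}]
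Choose a small closed disc $D$ not containing $X_0$, and a smooth
probability density $\rho\le(1+\delta)/|\Sigma|$ that vanishes on a
neighborhood of $D$. Let $F$ be a maximal $\eps$-separated subset of $D$.
Comparing areas, $|F|$ is of order $\eps^{-2}$, and a disc of radius
$r\ge\eps$ contains $O(r^2\eps^{-2})$ points of $F$. Thus (H), (a) and
(b) hold with $\kappa$ independent of $\eps$. With probability at least
$1-\eps^c$, therefore,
\[
\pi(1+\delta)\,\CC_\eps/|\Sigma|\ \ge\ A_{\tau_F}\ \ge\ (2-\delta)\ell^2 .
\]
Apply the Borel--Cantelli lemma along $\eps=e^{-i}$, use monotonicity,
and let $\delta\to0$.
\end{proof}

We now construct the martingales that prove
Proposition~\ref{prop-lower}. Fix an integer $m\ge20$ with
$2m(m-1)\ge(2-\delta)(m+4)^2$, and set
\begin{equation}\label{eq-param}
w=\frac{\ell}{m+4},\qquad \la=e^w,\qquad u=2m(m-1)w^2 .
\end{equation}
Thus $\eps=\la^{-m-4}$ and $u\ge(2-\delta)\ell^2$. Take $\eps$ so small
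that $w\ge6\kappa$.

Fix $x\in F$ and let $Y=(U^x-\kappa)/w$. By (H), for $t\le\tau_x$,
\begin{equation}\label{eq-where}
\eps\la^{Y_t}\le d(x,X_t)\le e^{2\kappa}\eps\la^{Y_t}
\qquad\text{whenever }Y_t>0 .
\end{equation}
Hypothesis (H) also gives $Y\le m+5$ and $Y_{\tau_x}\le0$, and it gives
$Y_t\ge(\ell-3\kappa)/w>m$ whenever $d(x,X_t)\ge1/\kappa$. Hence, by (b),
\begin{equation}\label{eq-drift}
Y_0>m,\qquad\text{and $dA$ is carried by }\{Y>m\}.
\end{equation}
We run the processes attached to $x$ only until $Y$ first hits $0$, which
happens no later than $\tau_x$. Then $N=Y+A/w$ is a continuous local
martingale.

Tanaka's formula \cite[Chapter VI, \S1]{RY} says that for $k=1,\dots,m$,
\begin{equation}\label{eq-tanaka}
d(Y-k)^+=\one_{\{Y>k\}}\,dY+dL^k,
\end{equation}
where $L^k$ is continuous and nondecreasing, $L^k_0=0$, and $dL^k$ is
carried by $\{Y=k\}$. (It is half the local time of $Y$ at $k$.) Below,
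$f'$ denotes the left derivative.

\begin{lemma}\label{lem-mart}
Let $f$ be continuous and piecewise linear on $[0,m+5]$, positive on
$(0,m+5]$, with corners only in $\{1,\dots,m\}$. Put
\[
c_k=\frac{f'(k-)-f'(k+)}{f(k)},\qquad
J_t=\sum_{k=1}^mc_kL^k_t+\frac1w\int_0^t\frac{f'(Y_s)}{f(Y_s)}\,dA_s .
\]
Then $d\big(f(Y)e^J\big)=e^Jf'(Y)\,dN$. In particular, $f(Y)e^J$ is a
nonnegative local martingale.
\end{lemma}

\begin{proof}
The function $f$ is a linear combination of $1$, $y$ and the $(y-k)^+$.
So \eqref{eq-tanaka} gives
\[
df(Y)=f'(Y)\,dY-\sum_kc_kf(k)\,dL^k=f'(Y)\,dN-f(Y)\,dJ .
\]
As $J$ is continuous and of finite variation, the product rule concludes
the proof.
\end{proof}

For $k=1,\dots,m$, apply the lemma to
$h_k(y)=\frac1k\min\{k,\max\{y,k-1\}\}$. This function equals $1$ above
$m$, so by \eqref{eq-drift} the integral in $J$ vanishes. We obtain the
local martingales
\[
M^k=h_k(Y)\,e^{\xi^k},\qquad\text{where}\quad
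\xi^1=L^1,\quad \xi^k=\frac{L^k}{k}-\frac{L^{k-1}}{k-1}\quad(k\ge2),
\]
which satisfy
\begin{equation}\label{eq-block}
M^k_0=1,\qquad dM^k=k^{-1}e^{\xi^k}\,\one_{\{k-1<Y\le k\}}\,dN .
\end{equation}
Their product telescopes:
\begin{equation}\label{eq-product}
M:=\prod_{k=1}^mM^k=\frac{Y\wedge m}{m}\,e^{L^m/m}.
\end{equation}
It too is a local martingale, by the lemma with $f(y)=(y\wedge m)/m$.

Let $\sigma\le\tau_x$ be the first time at which
\[
Y=0,\qquad\text{or}\qquad A=u,\qquad\text{or}\qquad
\xi^k=2w\ \text{ for some }k .
\]
Up to time $\sigma$ we have $0\le M^k\le\la^2$ for every $k$. Define the
weight of $x$ by
\[
W_x=M_\sigma\,\one_{\{A_\sigma=u\}} .
\]
If $W_x>0$ for some $x\in F$, then $A_{\tau_F}\ge u$. The two parts of
the next lemma are proved in Sections~\ref{sec-first}
and~\ref{sec-second}.

\begin{lemma}\label{lem-moments}
For every $x\in F$,
\begin{equation}\label{eq-first}
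\E W_x\ge1-2m\la^{-1/(2m^2)} .
\end{equation}
For $x,y\in F$, let $j$ be the least positive integer with
$d(x,y)\le\eps\la^{j+1/2}$. Then
\begin{equation}\label{eq-second}
\E(W_xW_y)\le
\begin{cases}
\la^{2(m-j+3)}&\text{if }j\le m,\\
1&\text{if }j>m.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop-lower}]
Let $Z=|F|^{-1}\sum_{x\in F}W_x$. By (a), the proportion of pairs $(x,y)$
with a given value of $j$ is at most
$\kappa\eps^2\la^{2j+1}=\kappa\la^{2(j-m)-7}$. So \eqref{eq-second} gives
$\E Z^2\le1+m\kappa/\la$. Together with \eqref{eq-first}, this yields
\[
\PP(A_{\tau_F}<u)\le\PP(Z=0)\le\E\big[(Z-1)^2\big]
\le m\kappa\la^{-1}+4m\la^{-1/(2m^2)} .
\]
Since $\la^{-1}=\eps^{1/(m+4)}$ and $u\ge(2-\delta)\ell^2$, the
proposition follows.
\end{proof}

\section{Proof of the lattice torus theorem}\label{sec-lattice}

We check (H) for simple random walk $S$. Write
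$\LL\phi(z)=\frac14\sum_{z'\sim z}\phi(z')-\phi(z)$. We use two standard
facts \cite[\S4.4 and \S6.3]{LL}. The potential kernel of $\Z^2$,
multiplied by $\pi/2$, is a function $\gamma$ with
\begin{equation}\label{eq-kernel}
\gamma(0)=0,\qquad\LL\gamma=\tfrac\pi2\one_{\{0\}},\qquad
\gamma(z)=\log^+|z|+O(1).
\end{equation}
Harnack's inequality states that, for large $r$, a nonnegative function
on $\{\|z\|_\infty\le r\}$ that is harmonic on $\{\|z\|_\infty<r\}$ varies
by at most an absolute constant factor on $\{\|z\|_\infty\le2r/3\}$.

For $z\in\Z_n^2$, let $|z|$ be the length of a shortest representative.

\begin{lemma}\label{lem-dgreen}
There is a function $\Gamma_n$ on $\Z_n^2$ with
$\LL\Gamma_n=\frac\pi2(\one_{\{0\}}-n^{-2})$ and
$\Gamma_n(z)=\log^+|z|+O(1)$, uniformly in $z$ and in large $n$.
\end{lemma}

\begin{proof}
The right side of the equation sums to zero, so there is a solution with
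$\Gamma_n(0)=0$. Extend it periodically to $\Z^2$, and on $\Z^2$ put
\[
q(z)=\Gamma_n(z)-\gamma(z)+\tfrac\pi2|z|^2/n^2 .
\]
This function is harmonic on $\{\|z\|_\infty<n\}$. Its maximum over
$\{\|z\|_\infty\le\lceil3n/4\rceil\}$ is therefore attained at a boundary
point $z^*$ of that box. Choose $z'\equiv z^*$ modulo $n$ with
$\|z'\|_\infty\le n/2$. Both $|z^*|$ and $|z'|$ are comparable to $n$, so
$q(z^*)-q(z')=O(1)$ by periodicity and \eqref{eq-kernel}. Harnack's
inequality shows that $q(z^*)-q=O(1)$ on $\{\|z\|_\infty\le n/2\}$. As
$q(0)=0$, we get $q=O(1)$ there.
\end{proof}

To obtain continuous processes we reveal each step gradually, as in
Bass's construction of a Skorokhod embedding \cite{Bass}. Let $B$ be a
planar Brownian motion with filtration $(\mathcal F_t)$. Realize
$S_{i+1}-S_i$ as the one of the four unit steps closest to $B_{i+1}-B_i$,
and put $X_t=S_{\lfloor t\rfloor}$. For a function $\phi$ on $\Z_n^2$ or
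$\Z^2$, define
\begin{equation}\label{eq-interp}
[\phi]_t=\E\big(\phi(S_{i+1})\mid\mathcal F_t\big)-(i+1-t)\,\LL\phi(S_i),
\qquad i\le t\le i+1 .
\end{equation}
This agrees with $\phi(X_t)$ at integer times. It is continuous, since
martingales of a Brownian filtration are \cite[Chapter V, \S3]{RY}. By
construction,
\begin{equation}\label{eq-dynkin}
[\phi]_t-\int_0^t\LL\phi(X_s)\,ds\quad\text{is a martingale.}
\end{equation}
If $\phi$ changes by at most $C$ along each edge, then
$|[\phi]_t-\phi(X_t)|\le2C$.

\begin{proof}[Proof of Theorem~\ref{thm-lattice}]
Let $S_0=0$, $d(x,z)=|x-z|/n$ and $\eps=1/n$. Then $\tau_x$ is the
hitting time of $x$, and $\ell=\log n$. Given a probability vector
$\rho\le2n^{-2}$ on $\Z_n^2$, put
\[
\phi_x(z)=\Gamma_n(z-x)+\sum_y\rho(y)\big(\log n-\Gamma_n(z-y)\big).
\]
The sum is $O(1)$, because $\sum_y|\log n-\log^+|y||=O(n^2)$. Hence
$\phi_x(z)=\log^+|z-x|+O(1)$, and in particular $\phi_x$ changes by $O(1)$
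along edges. Also $\LL\phi_x=-\frac\pi2\rho$ away from $x$. So (H) holds,
with $\kappa$ independent of $n$, for
\[
U^x=[\phi_x],\qquad A_t=\frac\pi2\int_0^t\rho(X_s)\,ds .
\]

With $\rho=n^{-2}$ and $F=\Z_n^2$, Proposition~\ref{prop-upper} gives
$\pi\TT_n/(2n^2)\le(2+\delta)\ell^2$ with probability tending to one.

Next let $F$ be the disc of radius $\eta n$ about
$(\lfloor n/2\rfloor,0)$, and let $\rho$ be uniform on the complement of
the concentric disc of radius $2\eta n$. Given $\delta\in(0,1)$, fix
$\eta>0$ so small that $\rho\le(1+\delta)n^{-2}$ for large $n$. Conditions
(a) and (b) hold with $\kappa$ depending only on $\eta$.
Proposition~\ref{prop-lower} gives
$\pi(1+\delta)\TT_n/(2n^2)\ge(2-\delta)\ell^2$ with probability tending
to one.
\end{proof}

\section{Proof of the Kesten--R\'ev\'esz law}\label{sec-disc}

In the plane the right clock is a local time. Construct $X$ on $\Z^2$ as
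above, and let $V^x=[\gamma(\cdot-x)]$. By \eqref{eq-kernel}, there is an
absolute constant $K$ with $|V^x_s-\log^+|X_s-x||\le K$. By
\eqref{eq-dynkin}, $V^x$ has a drift only while $X=x$. Put
\[
a=\log(2n)+K,\qquad R=(V^0-a)^+ .
\]
If $V^0\ge a$, then $|X|\ge2n$. Tanaka's formula therefore provides a
clock $A$ such that $R-A$ is a local martingale and $dA$ is carried by
$\{R=0,\ |X|\ge2n\}$.

Let $d(x,z)=\min\{|x-z|/n,1\}$ and $\eps=1/n$. For $|x|<n$ put
$U^x=V^x-R$. Then $U^x+A$ is a local martingale up to $\tau_x$. Treating
the cases $|X|\le2n$ and $|X|>2n$ separately, we find
\[
U^x=\log^+|X-x|-\log^+\frac{|X|}{2n}+O(1)=\log^+(d(x,X)/\eps)+O(1).
\]
So (H) holds. Apply Proposition~\ref{prop-upper} to $F=\{|x|<n\}$ and
Proposition~\ref{prop-lower} to $F=\{n/2\le|x|<n\}$. They give
\begin{equation}\label{eq-discclock}
A_{T_n}/\ell^2\to2\quad\text{in probability.}
\end{equation}

It remains to convert $A$ into time, for which we use a version of
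Lawler's reduction \cite{Lawler}. Fix $t>0$, let $r=t\ell^2/2$, and let
$\zeta(t)$ be the first time that $R=r$. For $\beta>0$,
\[
d\big((1+\beta R)e^{-\beta A}\big)=\beta e^{-\beta A}\,d(R-A),
\]
and the process on the left is bounded up to $\zeta(t)$. Thus
$\E\exp(-\beta A_{\zeta(t)})=1/(1+\beta r)$, so $A_{\zeta(t)}/\ell^2$ is
exponential with mean $t/2$. Since
\[
\{A_{T_n}<A_{\zeta(t)}\}\subset\{T_n<\zeta(t)\}
\subset\{A_{T_n}\le A_{\zeta(t)}\},
\]
it follows from \eqref{eq-discclock} that
$\PP(T_n<\zeta(t))\to e^{-4/t}$.

The time $\zeta(t)$ lies between the exit times of the walk from the
discs of radii $e^{r+a\pm(K+1)}$. By Donsker's theorem,
$\log\zeta(t)/\ell^2\to t$ in probability. Hence, for $0<t'<t<t''$, every
limit point of $\PP(\log T_n\le t\ell^2)$ lies between $e^{-4/t'}$ and
$e^{-4/t''}$. This proves Theorem~\ref{thm-disc}. \qed

\section{The first moment estimate}\label{sec-first}

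We return to the notation of Section~\ref{sec-lower} and prove
\eqref{eq-first}. The local martingale $M$ is bounded up to $\sigma$, so
$\E M_\sigma=1$. If $A_\sigma<u$, then either $M_\sigma=0$ or
$\xi^k_\sigma=2w$ for some $k$. With $\theta=1/(2m)$, this gives
\begin{equation}\label{eq-loss}
1-\E W_x\le\la^{-2\theta}\sum_{k=1}^m
\E\big(M_\sigma e^{\theta\xi^k_\sigma}\big).
\end{equation}

Fix $k$. In view of \eqref{eq-product}, we want a function $f$ for which
the local time terms in Lemma~\ref{lem-mart} add up to
$\theta\xi^k+L^m/m$. Solving for its slopes from left to right leads to
\[
f(y)=y+\theta(y-k+1)^+-\frac{\theta(k+\theta)}{k}(y-k)^+-\alpha(y-m)^+,
\]
where $\alpha=1-\theta^2/k+\theta(1+\theta)/m$. Indeed,
\[
f(k-1)=k-1,\qquad f(k)=k+\theta,\qquad f(m)=m\alpha ,
\]
so the last three terms of $f$ contribute $-\theta L^{k-1}/(k-1)$,
$\theta L^k/k$ and $L^m/m$ to $J$. (The first contribution is absent if
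$k=1$.)

The slope of $f$ is $1-\theta^2/k$ on $(k,m)$ and $-\theta(1+\theta)/m$
above $m$. Thus $f(y)-(y\wedge m)$ vanishes on $[0,k-1]$, rises to
$\theta$ at $k$, and then decreases on $[k,m+5]$ by at most
$m\theta^2+5\theta(1+\theta)/m$. This is at most $\theta$, as $m\ge20$.
Therefore
\[
y\wedge m\le f(y)\le2m\ \text{ on }[0,m+5],\qquad
\frac{f'}{f}\ge-\frac{\theta(1+\theta)}{m^2}\ \text{ on }(m,m+5].
\]
By \eqref{eq-drift}, \eqref{eq-param} and $A_\sigma\le u$,
\[
\frac1w\int_0^\sigma\frac{f'(Y)}{f(Y)}\,dA
\ge-\frac{\theta(1+\theta)u}{m^2w}
=-2w\theta(1+\theta)(1-2\theta)\ge-2w\theta(1-\theta).
\]
The nonnegative local martingale $f(Y)e^J$ is a supermartingale, so
\[
2m\ \ge\ \E\big(f(Y_\sigma)e^{J_\sigma}\big)\ \ge\
m\la^{-2\theta(1-\theta)}\,\E\big(M_\sigma e^{\theta\xi^k_\sigma}\big).
\]
Inserting this in \eqref{eq-loss} gives $1-\E W_x\le2m\la^{-2\theta^2}$,
which is \eqref{eq-first}. \qed

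\section{The second moment estimate}\label{sec-second}

We prove \eqref{eq-second}. Write $M^{x,k}$ for the process $M^k$
attached to $x$, stopped at the time $\sigma$ attached to $x$. These
martingales start at $1$ and take values in $[0,\la^2]$, and
\[
W_xW_y\le\prod_{k=1}^mM^{x,k}_\infty\,\prod_{k=1}^mM^{y,k}_\infty .
\]
Among these $2m$ factors, keep
\[
M^{x,k}\ \text{ for }k\notin\{j,j+1\},\qquad
M^{y,k}\ \text{ for }k\le j-1,
\]
and bound each of the others by $\la^2$. We discard at most $m-j+3$
factors if $j\le m$, and none if $j>m$. It suffices to show that the
product of the kept factors has mean $1$.

Call a factor \emph{active} at time $t$ if it has not yet been stopped
and its integrand in \eqref{eq-block} is nonzero. We claim that no two
kept factors are active at once. For factors with the same center this is
immediate from \eqref{eq-block}. Suppose then that a kept factor of $y$
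is active at time $t$. In that case $j\ge2$, so
\[
\eps\la^{j-1/2}<d(x,y)\le\eps\la^{j+1/2},
\]
while $d(y,X_t)\le e^{2\kappa}\eps\la^{j-1}$ by \eqref{eq-where}. Since
$w\ge6\kappa$, we have $\la^{1/2}\ge2e^{2\kappa}$, and the triangle
inequality gives
\[
e^{2\kappa}\eps\la^{j-1}<d(x,X_t)\le\eps\la^{j+1}.
\]
If a factor of $x$ is active as well, \eqref{eq-where} forces the process
$Y$ attached to $x$ to lie in $(j-1,j+1]$. That factor is then $M^{x,j}$
or $M^{x,j+1}$, and was discarded. This proves the claim.

By the claim and \eqref{eq-block}, any two kept factors have zero
covariation. It\^o's product rule shows that their product is a local
martingale. It is bounded and starts at $1$, so its terminal value has
mean $1$. This completes the proof of Lemma~\ref{lem-moments}, and with
it the proofs of all four theorems. \qed

\section{Complements}
\begin{enumerate}
\item The proof bounds the probability that $\CC_\eps/(\log\eps)^2$
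differs from its limit by more than $\delta$ by a positive power of
$\eps$. Schmidt \cite{Schmidt} obtained such a bound on the flat torus.
Here it holds on every compact surface and, with $\eps=1/n$, for
$\TT_n/(n\log n)^2$.

\item Propositions~\ref{prop-upper} and~\ref{prop-lower} assume neither
reversibility nor the Markov property. In both, the constant $2$ is the
exponent of volume growth.

\item We keep $m$ fixed and give away several whole scales, so the
argument identifies only the leading term. We do not know whether a
version with $m$ growing gives a short derivation of the correction found
in \cite{BK}.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Abe} Y. Abe, \emph{Second-order term of cover time for planar
simple random walk}, J. Theoret. Probab. \textbf{34} (2021).

\bibitem{Aldous} D. Aldous, \emph{Probability Approximations via the
Poisson Clumping Heuristic}, Springer, 1989.

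\bibitem{Aubin} T. Aubin, \emph{Nonlinear Analysis on Manifolds.
Monge--Amp\`ere Equations}, Springer, 1982.

\bibitem{AY} J. Az\'ema and M. Yor, \emph{Une solution simple au
probl\`eme de Skorokhod}, S\'eminaire de Probabilit\'es XIII, Springer,
1979.

\bibitem{Bass} R. F. Bass, \emph{Skorokhod imbedding via stochastic
integrals}, S\'eminaire de Probabilit\'es XVII, Springer, 1983.

\bibitem{BK} D. Belius and N. Kistler, \emph{The subleading order of two
dimensional cover times}, Probab. Theory Related Fields \textbf{167}
(2017); arXiv:1405.0888.

\bibitem{Ber} N. Berestycki, \emph{An elementary approach to Gaussian
multiplicative chaos}, Electron. Commun. Probab. \textbf{22} (2017).

\bibitem{BDG} E. Bolthausen, J.-D. Deuschel and G. Giacomin,
\emph{Entropic repulsion and the maximum of the two-dimensional harmonic
crystal}, Ann. Probab. \textbf{29} (2001).

\bibitem{DPRZ} A. Dembo, Y. Peres, J. Rosen and O. Zeitouni, \emph{Cover
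times for Brownian motion and random walks in two dimensions}, Ann. of
Math. \textbf{160} (2004), 433--464.

\bibitem{DRZ} A. Dembo, J. Rosen and O. Zeitouni, \emph{Limit law for
Brownian cover time of the two-dimensional torus}, arXiv:2610.03555.

\bibitem{Ding} J. Ding, \emph{Asymptotics of cover times via Gaussian
free fields: bounded-degree graphs and general trees}, Ann. Probab.
\textbf{42} (2014).

\bibitem{Jego} A. Jego, \emph{Planar Brownian motion and Gaussian
multiplicative chaos}, Ann. Probab. \textbf{48} (2020); arXiv:1812.01903.

\bibitem{Kistler} N. Kistler, \emph{Derrida's random energy models. From
spin glasses to the extremes of correlated random fields}, Lecture Notes
in Math. \textbf{2143}, Springer, 2015; arXiv:1412.0958.

\bibitem{Lawler} G. F. Lawler, \emph{On the covering time of a disc by
simple random walk in two dimensions}, Seminar on Stochastic Processes
1992, Birkh\"auser, 1993.

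\bibitem{LL} G. F. Lawler and V. Limic, \emph{Random Walk: A Modern
Introduction}, Cambridge University Press, 2010.

\bibitem{Matthews} P. Matthews, \emph{Covering problems for Brownian
motion on spheres}, Ann. Probab. \textbf{16} (1988).

\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and
Brownian Motion}, 3rd ed., Springer, 1999.

\bibitem{Schmidt} M. A. Schmidt, \emph{A simple proof of the DPRZ theorem
for 2d cover times}, Ann. Probab. \textbf{48} (2020); arXiv:1805.09744.

\bibitem{Wilf} H. S. Wilf, \emph{The editor's corner: the white screen
problem}, Amer. Math. Monthly \textbf{96} (1989).

\bibitem{Zhai} A. Zhai, \emph{Exponential concentration of cover times},
Electron. J. Probab. \textbf{23} (2018); arXiv:1407.7617.

\bibitem{Zhou} Y. Zhou, \emph{A limit law for the cover time of the
two-dimensional discrete torus}, arXiv:2610.01852.

\end{thebibliography}
\end{document}
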